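# The Complete Fermion Bubble Loop with a Chemical Potential in de Sitter Spacetime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the complete contribution of a massive fermion bubble loop with a chemical potential to the three- and four-point inflaton correlators. We first obtain the position-space fermion propagator in closed form, as a sum of Appell functions weighted by occupation numbers. The renormalized correlator, including its background, then becomes a convergent double integral of a fixed kernel against a rational function of the external energies. This formula holds for all momenta, masses and chemical potentials. From it we derive the cosmological collider signal to all orders in the squeezing parameter. Each coefficient is a single integral that is manifestly regular at the folded point. We prove that the series converges geometrically, in particular for every nondegenerate bispectrum triangle, and we sum it in elementary functions in the massless limit.

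## 1 Introduction

Heavy particles present during inflation leave oscillations in the soft limits of primordial correlators. The frequency of these cosmological collider (CC) signals measures the particle mass [1, 2]. Fermions couple to the inflaton in pairs and so first contribute at one loop. A derivative coupling to the rolling inflaton acts on them as a chemical potential, which lifts the Boltzmann suppression of one helicity [3–5]. It also breaks the de Sitter boosts. These underlie the spectral methods used for the scalar bubble [6] and for the fermion bubble without a chemical potential [7].

Han, Lei, Qin and Yin [8] computed the leading squeezed signal of the fermion bubble with a chemical potential. They obtained residue sums for the four-point function and a double Mellin–Barnes integral for its three-point limit. They left open the higher orders, the background and its renormalization. McCune [9] obtained the squeezed coefficient independently, by treating the soft vertex in position space. She also showed that the leading term soon fails away from the squeezed limit, and that at large chemical potential the phase follows the total energy. For the triangle with axial-current vertices, a different and ultraviolet-finite diagram, the squeezed coefficient [10] and the full bispectrum [11, 12] are known. To our knowledge, the complete bubble has not been given.

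In this work, we solve the problems left open for the bubble in Ref. [8]. There are three results.

1. The fermion propagator is given in closed form at two arbitrary times, Eq. (3.7).
2. The complete renormalized seed integral is given for all kinematics, Eq. (4.6).
3. The signal is given to all orders as a convergent series, Eq. (5.3), whose first term is the result of Refs. [8, 9].

The use of position space follows Ref. [9], which also reduces two-vertex diagrams with de Sitter invariant lines to an integral against an elementary kernel. The new ingredient is the closed-form propagator, which lets us keep both vertices exact without boost symmetry. All checks reported here are analytical.

Section 2 defines the seed integrals and Section 3 derives the propagator. Section 4 evaluates and renormalizes the seed. Section 5 extracts the signals, and Section 6 treats the three-point limit. We conclude in Section 7. The appendices contain the ultraviolet analysis, the proof of the squeezed expansion and the convergence proof.

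**Notations and conventions.** We set $H=1$ and use $\eta=-\tau>0$, where $\tau$ is conformal time. The mass is $M>0$ and the chemical potential is $\lambda$. We define

$$\nu=\sqrt{M^2+\lambda^2},\quad \mu=\pm\nu,\quad \alpha=i(\mu-\lambda),\quad \beta=i(\mu+\lambda),\quad L=\lambda\sigma_3+M\sigma_1 .$$

The kinematic variables are $k=|\mathbf k_1+\mathbf k_2|$, $E_1=k_1+k_2$, $E_2=k_3+k_4$ and $r_j=k/E_j\le1$. We write $\operatorname{sinc}z=\sin z/z$, and ${}_2\mathbf F_1$ is the regularized Gauss function. For $2\times2$ matrices, $\langle U,V\rangle=\operatorname{tr}(U^T\sigma_3V\sigma_3)$.

## 2 Mode Functions and Seed Integrals

In this section, we collect the definitions that we take from Ref. [8].

For a Majorana fermion of momentum $p$ and helicity $s$, the mode functions form a doublet $f=(u_s,v_s)^T$. It depends on the signed momentum $P=sp$ and satisfies

$$i\eta\,\partial_\eta f=(P\eta\,\sigma_3-L)f. \tag{2.1}$$

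Up to constant phases, the Bunch–Davies solutions are

$$f_+=\frac{e^{\pi\lambda/2}}{\sqrt z}\begin{pmatrix}-iM\,W_{-1/2-i\lambda,\,i\nu}(z)\\ W_{1/2-i\lambda,\,i\nu}(z)\end{pmatrix},\quad z=-2ip\eta,\qquad f_-=\sigma_1f_+\big|_{\lambda\to-\lambda}. \tag{2.2}$$

We denote by $\bar f$ the complex conjugate mode, continued analytically from real $\eta$. The Whittaker connection formula gives the exact decomposition

$$f_+=\sum_{\mu}\mathcal N_\mu(2p\eta)^{i\mu}m_\mu(p\eta),\qquad \mathcal N_\mu=-ie^{\pi(\mu+\lambda)/2}\frac{\Gamma(-2i\mu)}{\Gamma(1-\alpha)}. \tag{2.3}$$

Here $m_\mu$ is entire and $m_\mu(0)=\chi_\mu=(M,\mu-\lambda)^T$. Note that $\chi_\mu\chi_\mu^T=(\mu-\lambda)(L+\mu)$.

With $G(P)=f(P,\eta_1)\bar f(P,\eta_2)^T$ and $\mathbf p_2=\mathbf k-\mathbf p_1$, the bubble of the operator $\psi\psi+\psi^\dagger\psi^\dagger$ is

$$\mathcal Q_{-+}(k;\eta_1,\eta_2)=\int\!\frac{d^3p_1}{(2\pi)^3}\sum_{s_1,s_2}(1-s_1s_2\,\hat{\mathbf p}_1\!\cdot\hat{\mathbf p}_2)\,\big\langle G(s_1p_1),G(s_2p_2)\big\rangle . \tag{2.4}$$

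The component $\mathcal Q_{+-}$ is its complex conjugate and also follows from $\eta_1\leftrightarrow\eta_2$. The component $\mathcal Q_{++}$ equals $\mathcal Q_{-+}$ for $\eta_1<\eta_2$ and $\mathcal Q_{+-}$ otherwise, and $\mathcal Q_{--}=\mathcal Q_{++}^*$. The seed integral is

$$\mathcal I_{b_1b_2}=-\frac{E_1^{b_1}E_2^{b_2}}{k^3}\sum_{\mathsf a,\mathsf b=\pm}\mathsf{ab}\int_0^\infty\! d\eta_1d\eta_2\,\eta_1^{b_1-1}\eta_2^{b_2-1}e^{-i\mathsf aE_1\eta_1-i\mathsf bE_2\eta_2}\mathcal Q_{\mathsf{ab}} . \tag{2.5}$$

We take integers $b_j\ge2$. In the notation of Ref. [8], $b_j=q_j+5$. If the bilinear is coupled to $\delta\dot\phi/\Lambda_1+\delta\dot\phi^2/\Lambda_2^3$, then

$$\langle\delta\phi^4\rangle'=\frac{r_1^4r_2^4\,\mathcal I_{44}(r_1,r_2)}{4\Lambda_2^6k_1k_2k_3k_4k^5}+\text{2 perms},\qquad \langle\delta\phi^3\rangle'=-\frac{\mathcal I_{42}(r_1,1)}{4\Lambda_1\Lambda_2^3k_1k_2E_1^4}+\text{2 perms}. \tag{2.6}$$

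The seed is scale invariant, so we set $k=1$ and $E_j=1/r_j$ from now on.

## 3 The Propagator in Position Space

In this section, we express the bubble through a single matrix function and compute that function exactly.

### 3.1 Reduction of the Loop Integral

Put $\eta_2=-ix$ with $x>0$, and $\eta_1=y\eta_2$. Define the dimensionless one-dimensional Fourier transform

$$\mathcal G(y,\xi)=x\int_{-\infty}^\infty dP\,e^{iPx\xi}\,G(P). \tag{3.1}$$

It converges for $\operatorname{Re}y<1$ and $0\le\arg y\le\pi$. Let the subscripts $e$ and $o$ denote even and odd parts, in $P$ for $G$ and in $\xi$ for $\mathcal G$. The helicity sum in Eq. (2.4) equals $4[\langle G_e,G_e\rangle-\hat{\mathbf p}_1\!\cdot\hat{\mathbf p}_2\langle G_o,G_o\rangle]$. At $|\mathbf X|=x\xi$, the angular integrals give

$$\int\!\frac{d^3p}{(2\pi)^3}e^{i\mathbf p\cdot\mathbf X}G_e=-\frac{\partial_\xi\mathcal G_e}{4\pi^2x^3\xi},\qquad \int\!\frac{d^3p}{(2\pi)^3}e^{i\mathbf p\cdot\mathbf X}\,\hat{\mathbf p}\,G_o=-\hat{\mathbf X}\,\frac{\mathcal D\mathcal G_o}{4\pi^2x^3\xi},$$

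where $\mathcal D=\partial_\xi-1/\xi$. The convolution theorem then yields

$$\mathcal Q_{-+}=\frac1{x^3}\int_0^\infty d\xi\,\operatorname{sinc}(x\xi)\,\mathcal K(y,\xi), \tag{3.2}$$

$$\mathcal K=\frac1{\pi^3}\Big[\langle\partial_\xi\mathcal G_e,\partial_\xi\mathcal G_e\rangle-\langle\mathcal D\mathcal G_o,\mathcal D\mathcal G_o\rangle\Big]. \tag{3.3}$$

### 3.2 Closed Form

Let $\mathcal G_+$ be the contribution of $P>0$ to Eq. (3.1). By Eq. (2.2),

$$\mathcal G(y,\xi)=\mathcal G_+(y,\xi)+\sigma_1\mathcal G_+(y,-\xi)\big|_{\lambda\to-\lambda}\,\sigma_1 .$$

We decompose the first mode as in Eq. (2.3). In the term labeled $\mu$, we represent the second mode by the Euler integral of $W$ with the same sign of $\mu$ [15, Eq. 13.16.5]. With $w=px$, this reads

$$\bar f_+=\frac{ie^{\pi\lambda/2}(w/2)^{i\mu}}{\Gamma(1+\alpha)}\int_1^\infty dt\,e^{-wt}(t-1)^\alpha(t+1)^\beta\,(t+\sigma_3)^{-1}\chi_\mu . \tag{3.4}$$

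The endpoint $t=1$ is defined by continuation in the exponent, or equivalently by one integration by parts.

This choice of sign makes the $w$ integral elementary. To see this, let $\phi(w)=w^{2i\mu}m_\mu(-iyw)$. Equation (2.1) gives $w\phi'=[-wy\sigma_3+i(L+\mu)]\phi$. The Laplace transform $\hat\phi(u)=\int_0^\infty dw\,e^{-uw}\phi(w)$ exists for $\operatorname{Re}u>|\operatorname{Re}y|$ and obeys

$$\partial_u\big[(u+y\sigma_3)\hat\phi\big]=-i(L+\mu)\hat\phi .$$

The right side is proportional to $\chi_\mu$. The component of $(u+y\sigma_3)\hat\phi$ orthogonal to $\chi_\mu$ is therefore constant. It vanishes because $\hat\phi\simeq\Gamma(1+2i\mu)u^{-1-2i\mu}\chi_\mu$ at large $u$. The remaining component has logarithmic derivative $-\alpha/(u-y)-\beta/(u+y)$. Hence

$$\hat\phi(u)=\Gamma(1+2i\mu)\,(u-y)^{-\alpha}(u+y)^{-\beta}(u+y\sigma_3)^{-1}\chi_\mu . \tag{3.5}$$

We combine Eqs. (2.3), (3.4) and (3.5), using $(2p\eta_1)^{i\mu}=e^{\pi\mu/2}(2wy)^{i\mu}$. The prefactor simplifies by the reflection formula:

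$$e^{\pi(\mu+\lambda)}\frac{\Gamma(-2i\mu)\Gamma(1+2i\mu)}{\Gamma(1-\alpha)\Gamma(1+\alpha)}=\frac{i\,\mathsf n_+^\mu}{\mu-\lambda},\qquad \mathsf n_s^\mu\equiv\frac{e^{2\pi\mu}-e^{2\pi s\lambda}}{2\sinh2\pi\mu}.$$

Here $\mathsf n_s\equiv\mathsf n_s^{-\nu}$ is the known occupation number of helicity $s$ [3, 12], and $\mathsf n_s^{+\nu}=1-\mathsf n_s$. For $|\operatorname{Re}y|<1$ and $u=t-i\xi$, we obtain

$$\mathcal G_+=i\sum_\mu \mathsf n_+^\mu\,y^{i\mu}\int_1^\infty\! dt\,\Big(\frac{t-1}{u-y}\Big)^{\alpha}\Big(\frac{t+1}{u+y}\Big)^{\beta}(u+y\sigma_3)^{-1}(L+\mu)(t+\sigma_3)^{-1}. \tag{3.6}$$

The substitution $q=2/(t+1)$ turns each entry into the Euler integral of the Appell function $F_1$:

$$\boxed{(\mathcal G_+)_{AB}=\frac i2\sum_\mu \mathsf n_+^\mu\,y^{i\mu}\,\frac{(L+\mu)_{AB}}{a_B}\,F_1\big(1;\alpha+\delta_{A2},\beta+\delta_{A1};1+a_B;\zeta_+,\zeta_-\big)} \tag{3.7}$$

where $a_B=1+\alpha-\delta_{B2}$ and $\zeta_\pm=(1+i\xi\pm y)/2$.

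Two limits test this formula.

- At coincident points, $(\mathcal G_+)_{22}\to(\mathsf n_+^{\nu}+\mathsf n_+^{-\nu})/(1-y-i\xi)$. The numerator equals one, as canonical normalization requires.
- At $y\to e^{i\pi}$ and $\xi\to0$, each term of $(\mathcal G_+)_{11}$ has a singularity $(1-\zeta_-)^{-2i\lambda}$. Its coefficient depends on $\mu$ through $[\sinh(2\pi\mu)\Gamma(1-\alpha)\Gamma(1+\beta)]^{-1}$, which is odd in $\mu$. The singularity thus cancels in the sum, as Eq. (3.1) requires.

### 3.3 Late-Time and Large-Distance Expansions

Define polynomials $d_j$ by $(1-v)^{-a}(1+v)^{-b}=\sum_jd_j(a,b)v^j$. Expanding Eq. (3.6) in $y$, we find that the coefficient of $y^{i\mu+j}$ in $(\mathcal G_+)_{AB}$ is

$$\frac{i\,j!\,\Gamma(a_B)}{2^{j+1}}\,\mathsf n_+^\mu(L+\mu)_{AB}\,d_j(\alpha+\delta_{A2},\beta+\delta_{A1})\;{}_2\mathbf F_1\Big(1+j+2i\mu,\,1+j;\,1+j+a_B;\,\frac{1+i\xi}2\Big).$$

Inserting these coefficients in Eq. (3.3) gives

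$$\mathcal K(y,\xi)=\sum_\Delta y^\Delta\kappa_\Delta(\xi),\qquad \Delta\in\{2i\nu,-2i\nu,0\}+\mathbb N_0 . \tag{3.8}$$

Each $\kappa_\Delta$ is a finite bilinear combination of Gauss functions and their derivatives. The series converges for $|y|^2<1+\xi^2$.

The large-$\xi$ expansion follows by using Eq. (2.3) for both modes in Eq. (3.1) and transforming each power of $P$. For $\xi>1+|y|$ it gives the convergent series

$$\mathcal K=\sum_{\Delta_1,\Delta_2}T_{\Delta_1\Delta_2}\,y^{\Delta_1}\xi^{-4-\Delta_1-\Delta_2}, \tag{3.9}$$

where both exponents run over the set in Eq. (3.8).

A single line contributes two kinds of terms. Those with the same exponent $i\mu$ at both times give powers $\xi^{-1-j-2i\mu}$. Those with opposite exponents equal $\mathsf n_s^\mu y^{i\mu}$ times a helicity-independent power series in $P$, which starts with $(L+\mu)/2\mu$. They give integer powers of $\xi$, all proportional to

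$$\mathsf n_+-\mathsf n_-=\frac{\sinh2\pi\lambda}{\sinh2\pi\nu}. \tag{3.10}$$

## 4 The Complete Seed Integral

In this section, we evaluate Eq. (2.5) without expanding in any momentum ratio.

### 4.1 Time Integrals

We rotate $\eta=-ix$ on the $+$ branch and $\eta=ix$ on the $-$ branch. Consider $x_1<x_2$ and put $y=x_1/x_2$.

- The $++$ term carries the phase $-(-i)^{b_1+b_2}$ and the kernel $\mathcal K(y,\xi)$.
- The $-+$ term carries the phase $i^{b_1}(-i)^{b_2}$ and the kernel $\mathcal K(e^{i\pi}y,\xi)$.

The other two terms are their complex conjugates. The four terms therefore add up to

$$\mathcal W_{b_1b_2}(y,\xi)=2\operatorname{Re}\Big\{(-i)^{b_1+b_2}\big[(-1)^{b_1}\mathcal K(e^{i\pi}y,\xi)-\mathcal K(y,\xi)\big]\Big\}. \tag{4.1}$$

The region $x_1>x_2$ follows by exchanging the two vertices. At fixed $y$, the remaining time integral is

$$\Phi_\gamma(E,\xi)\equiv\int_0^\infty\! dx\,x^{\gamma-1}e^{-Ex}\operatorname{sinc}(x\xi)=\Gamma(\gamma-1)\frac{(E-i\xi)^{1-\gamma}-(E+i\xi)^{1-\gamma}}{2i\xi}, \tag{4.2}$$

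with $\gamma=d\equiv b_1+b_2-3$. For the two correlators in Eq. (2.6),

$$\Phi_3=\frac{2E}{(E^2+\xi^2)^2},\qquad \Phi_5=\frac{24E(E^2-\xi^2)}{(E^2+\xi^2)^4}.$$

Writing $y=e^{-\omega}$, the unrenormalized seed is $E_1^{b_1}E_2^{b_2}\int_0^\infty d\omega\,h(\omega)$, where

$$h(\omega)=\int_0^\infty\! d\xi\,\Big[y^{b_1}\mathcal W_{b_1b_2}\,\Phi_d(E_2+yE_1,\xi)+y^{b_2}\mathcal W_{b_2b_1}\,\Phi_d(E_1+yE_2,\xi)\Big]. \tag{4.3}$$

For $\omega>0$ the $\xi$ integral converges absolutely, by Eq. (3.9). At large $\omega$, $h$ decays exponentially.

### 4.2 Renormalization

The variable $\omega$ is the separation of the vertices in cosmic time. A cutoff $\omega>\varepsilon$ thus preserves translations, rotations and dilatations. Define

$$C_\gamma(\omega)=\Gamma(\gamma)\,e^{-(b_1-b_2)\omega/2}\big(E_1e^{-\omega/2}+E_2e^{\omega/2}\big)^{-\gamma},\qquad \mathfrak c=\cos\frac{\pi(b_1+b_2)}2 .$$

Appendix A shows that, as $\omega\to0$,

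$$h(\omega)=-\frac{\mathfrak c}{\pi^2}\Big[\frac{2C_d(0)}{\omega^3}+\frac{\ell}{\omega}\Big]+O(\ln\omega), \tag{4.4}$$

$$\ell=C_d''(0)-C_{d+2}(0)+\big(6M^2-4\lambda^2-\tfrac14\big)C_d(0). \tag{4.5}$$

Both divergences are contact terms. Let $\mathcal S$ be the inflaton operator that multiplies the fermion bilinear. The power divergence is the vertex $\mathcal S^2$. To identify the logarithm, note that $-\Box+2$ acts on $x^{3/2+z}$ as multiplication by $z^2-\frac14-x^2$. Hence $\ell$ is the vertex

$$\mathcal S\,(-\Box+2+6M^2-4\lambda^2)\,\mathcal S .$$

This is a check on the calculation. The standard Yukawa divergence for a complex mass $m$ is proportional to $|\partial m|^2+2|m|^2+|m|^4$. A chiral rotation trades the chemical potential for $m=(M+\mathcal S)e^{2i\lambda t}$, with $t$ cosmic time, and this reproduces all four terms.

Subtracting the divergences gives our main result:

$$\boxed{\begin{aligned}\mathcal I_{b_1b_2}=E_1^{b_1}E_2^{b_2}\Big\{&\int_0^\infty d\omega\Big[h(\omega)+\frac{\mathfrak c}{\pi^2}\Big(\frac{2C_d(0)}{\omega^3}+\frac{\ell\,\theta(1-\omega)}{\omega}\Big)\Big]\\&+\mathfrak c\,\big[c_1C_d(0)+c_2C_d''(0)+c_3C_{d+2}(0)\big]\Big\}.\end{aligned}} \tag{4.6}$$

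The $\omega$ integral converges absolutely. The constants $c_j$ parametrize the finite parts of the counterterms $\mathcal S^2$, $\dot{\mathcal S}^2$ and $(\nabla\mathcal S)^2$, and are fixed by renormalization conditions.

Equation (4.6) holds for any ordering of $r_1$ and $r_2$. It is analytic for $\operatorname{Re}E_j>0$, so there is no folded singularity at $E_j=1$. The kernel does not depend on the momenta, and is therefore the same for all shapes.

## 5 Nonlocal and Local Signals

In this section, we extract the oscillating part of Eq. (4.6) for $r_1<r_2$. The opposite ordering follows by exchanging the vertices.

### 5.1 The Signal to All Orders

Equations (3.8) and (4.1) give $\mathcal W_{b_1b_2}=2\operatorname{Re}\sum_\Delta\Theta_\Delta y^\Delta\kappa_\Delta$, where

$$\Theta_\Delta=(-i)^{b_1+b_2}\big(e^{i\pi(b_1+\Delta)}-1\big).$$

Define

$$\mathcal T_\Delta(r_2)=\Theta_\Delta\,\Gamma(b_1+\Delta)\,r_2^{-b_2}\int_0^\infty d\xi\,\kappa_\Delta(\xi)\,\Phi_{b_2-3-\Delta}(1/r_2,\xi). \tag{5.1}$$

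Here $\Phi_\gamma$ is the last expression in Eq. (4.2). For integer $\Delta$ it may have a pole in $\gamma$, and we then take the finite part.

Appendix B proves that the asymptotic expansion of the seed at small $r_1$ and fixed $r_2\le1$ is

$$\mathcal I_{b_1b_2}\sim2\operatorname{Re}\sum_\Delta\mathcal T_\Delta(r_2)\,r_1^\Delta+\sum_{n\ge b_2-3}r_1^n\,\mathcal P_n(1/r_2,\ln r_1), \tag{5.2}$$

where $n$ is an integer and each $\mathcal P_n$ is a polynomial. The counterterms affect only the $\mathcal P_n$. The complete oscillation in $r_1$ is therefore scheme independent and equals

$$\boxed{\mathcal J(r_1,r_2)=2\operatorname{Re}\sum_{\mu=\pm\nu}\sum_{n=0}^\infty\mathcal T_{2i\mu+n}(r_2)\,r_1^{2i\mu+n}.} \tag{5.3}$$

Appendix C proves that the integrals in this series converge absolutely. It also shows that, for every $\varrho<1$,

$$\big|\mathcal T_{2i\mu+n}(r_2)\big|\,r_1^n\le C\,(n+1)^{b_1+b_2-4}\,r_2^{-3}\Big(\frac{r_1}{\varrho\,r_2}\Big)^n, \tag{5.4}$$

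with $C$ independent of $n$, $r_1$ and $r_2\in(0,1]$. The series thus converges geometrically throughout $0<r_1<r_2\le1$. Each coefficient is analytic at $r_2=1$, so no cancellation between singular terms is needed.

The $n=0$ term keeps only the leading same-sign late-time modes at the first vertex. It is therefore the signal $\mathcal J_{\rm F}$ of Ref. [8], with one integral in place of two.

### 5.2 Separation of the Two Signals

The nonlocal signal consists of the terms with a complex power of $k$. They come from the terms of Eq. (3.9) for which $\Delta_{12}=\Delta_1+\Delta_2$ is not real. Appendix B gives their expansion at small $r_1$ and $r_2$:

$$\mathcal I_{\rm NS}=4\sum_{\operatorname{Im}\Delta_{12}\neq0}N_{\Delta_1\Delta_2}\prod_{j=1,2}\Gamma(b_j+\Delta_j)\sin\frac{\pi(b_j+\Delta_j)}2\;r_j^{\Delta_j}, \tag{5.5}$$

$$N_{\Delta_1\Delta_2}=-T_{\Delta_1\Delta_2}\,e^{i\pi\Delta_{12}/2}\,\Gamma(-4-\Delta_{12})\sin\frac{\pi\Delta_{12}}2=N_{\Delta_2\Delta_1}. \tag{5.6}$$

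Besides the terms in $(r_1r_2)^{\pm2i\nu}$, this contains terms that oscillate in only one ratio. Those that oscillate only in $r_2$ are not part of $\mathcal J$. They are contained in the coefficients $\mathcal T_\Delta$ with integer $\Delta$.

In every term that oscillates in only one ratio, one line has opposite exponents at its two ends. All such signals are therefore proportional to the helicity asymmetry (3.10), and they vanish at $\lambda=0$. For even $b_2$, the sine in Eq. (5.5) removes $r_1^{2i\mu}r_2^m$ for all even $m$. The case $m=0$ is the cancellation observed in Ref. [8].

The rest of $\mathcal J$ is the local signal, which oscillates in $r_1/r_2$. It has two parts. The Taylor expansion of $\Phi$ in $\xi$ gives terms $r_2^{2l-3}(r_1/r_2)^\Delta$ with $l\in\mathbb N_0$. The terms of Eq. (3.9) with real $\Delta_{12}$ give a second series.

The leading term of the second series follows from $\mathcal G\supset iy^{i\mu}(\mathsf n_+^\mu-\mathsf n_-^\mu)(L+\mu)/(2\mu\xi)$. This gives $T_{2i\mu,-2i\mu}=4\lambda^2(\mathsf n_+-\mathsf n_-)^2/(\pi^3\nu^2)$, and hence the contribution

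$$\frac{\lambda^2(\mathsf n_+-\mathsf n_-)^2}{6\pi^2\nu^2}\operatorname{Re}\sum_\mu\Theta_{2i\mu}\,\Gamma(b_1+2i\mu)\,\Gamma(b_2-2i\mu)\Big(\frac{r_1}{r_2}\Big)^{2i\mu}. \tag{5.7}$$

This agrees with the leading spectrum-pole local signal of Ref. [8]. The helicity sum there reduces to $\sum s_1s_2\,\mathsf n^\mu_{s_1}\mathsf n^\mu_{s_2}\,\lambda^2/\nu^2$.

## 6 The Three-Point Limit

For the bispectrum we set $(b_1,b_2)=(4,2)$, $E_2=1$ and $r_1=r=k_3/(k_1+k_2)$. The complete result is Eq. (4.6) with $d=3$, $\mathfrak c=-1$ and

$$h=4\int_0^\infty\! d\xi\,\operatorname{Re}\big[\mathcal K(y,\xi)-\mathcal K(e^{i\pi}y,\xi)\big]\Big[\frac{y^4(1+yE_1)}{((1+yE_1)^2+\xi^2)^2}+\frac{y^2(E_1+y)}{((E_1+y)^2+\xi^2)^2}\Big]. \tag{6.1}$$

The triangle inequality gives $r<1$ for every nondegenerate triangle. The series (5.3) therefore converges in all three channels. The difference $\mathcal I_{42}-\mathcal J$ is the background, and by Eq. (5.2) it has no oscillating term at any order in $r$.

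The series can be summed in the limit $M\to0$ at fixed $\lambda>0$. Equation (3.6) then reduces to

$$\mathcal G=\operatorname{diag}\Big(\frac{y^{i\lambda}}{1-y+i\xi},\ \frac{y^{-i\lambda}}{1-y-i\xi}\Big),$$

and Eq. (3.2) becomes

$$\mathcal Q_{-+}=\sum_{\mu=\pm\lambda}\frac{y^{2i\mu}}{8\pi^2}\int_1^\infty dS\,(S^2-1)\,e^{-Sx(1-y)} .$$

This agrees with direct evaluation of Eq. (2.4) for massless modes. The coefficients are

$$\mathcal T_{2i\mu+n}=\Theta_{2i\mu+n}\frac{\Gamma(4+2i\mu+n)\Gamma(2-2i\mu)}{8\pi^2\,n!}\int_1^\infty dS\,(S^2-1)S^n(1+S)^{2i\mu-2},$$

with the integral continued in the exponent of $1+S$. Under this continuation, $\int_1^\infty=-\int_{-1}^1$.

The sum over $n$ is now binomial and gives $(1\pm rS)^{-4-2i\mu}$. The substitution $v=r(1+S)/(1\pm rS)$ makes the remaining integrals elementary. With $a=2i\lambda$ and $v_\pm=2r/(1\pm r)$, we find

$$\mathcal J=-\frac1{\pi\sinh2\pi\lambda}\operatorname{Im}\Big\{(1-a)\Big[\cosh(2\pi\lambda)\frac{v_+^a\,p_a(v_+)}{(1-r)^4}-\frac{v_-^a\,p_a(-v_-)}{(1+r)^4}\Big]\Big\}, \tag{6.2}$$

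$$p_a(v)=(a+2)(a+3)-2a(a+3)v+a(a+1)v^2 .$$

This is exact in both $r$ and $\lambda$. At large $\lambda$ it becomes

$$\mathcal J\simeq-\frac{8\lambda^3}{\pi(1-r^2)^2}\cos\Big(2\lambda\ln\frac{2k_3}{k_1+k_2+k_3}\Big),$$

which reproduces the total-energy phase of Refs. [9, 12]. The $n=0$ term misses the phase $2\lambda\ln(1+r)$. In this limit, the higher orders are therefore needed as soon as $r\gtrsim1/(2\lambda)$.

## 7 Conclusions

We have obtained the fermion propagator with a chemical potential in closed form and used it to compute the complete bubble contribution to the inflaton bispectrum and trispectrum. The renormalized correlator is a double integral valid for all kinematics. Its oscillating part is a geometrically convergent series of single integrals. We also showed that the nonlocal signals that oscillate in only one momentum ratio are proportional to the helicity asymmetry of the produced fermions.

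Two limitations remain. The background is given as an integral and not as a closed-form series. The integer-power part of Eq. (5.2) has been established only as an asymptotic expansion.

Equation (3.7) does not depend on the choice of vertices. It can therefore also be used for two-vertex diagrams with pseudoscalar or current couplings, which differ in the spinor contraction and the subtractions.

## Appendix A: Short-Time Behavior of the Bubble

Only the time-ordered bubble is singular at $\omega=0$. Let $S=p_1+p_2\ge1$ and $D=p_1-p_2\in[-1,1]$. The measure and helicity factor in Eq. (2.4) combine to $dS\,dD/(16\pi^2)$ times $S^2-1$ for equal helicities, and times $1-D^2$ for opposite helicities.

For large $z=p\eta$, write $f_+\propto e^{iz}(2z)^{-i\lambda}(U,V)^T$. Equation (2.1) becomes

$$2(z-\lambda)U=MV+izU',\qquad izV'=-MU .$$

Together with $|U|^2+|V|^2=1$ at real $z$, this gives

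$$U=\frac M{2z}+O(z^{-2}),\qquad V=\Big(1-\frac{M^2}{8z^2}\Big)\exp\Big(-\frac{iM^2}{2z}+\frac{i\varphi}{z^2}\Big)+O(z^{-3}),$$

where $\varphi$ is a real constant. These Whittaker expansions remain valid on the rotated contour.

Let $\sigma=i(\eta_2-\eta_1)$. For two lines of the same helicity $s$,

$$\langle G,G\rangle=y^{-2is\lambda}e^{-S\sigma}\Big[1-\frac{2M^2\sigma}{S\eta_1\eta_2}-\frac{4M^2}{S^2\eta_1\eta_2}+O(\sigma S^{-2})+O(S^{-3})\Big].$$

For opposite helicities, $\langle G,G\rangle=O(S^{-2})$, and the contribution stays bounded as $\sigma\to0$. We integrate over $S$ and $D$ and sum over $s$. With $\eta_1\eta_2=-x_1x_2$ and $\cos(2\lambda\omega)=1-2\lambda^2\sigma^2/(x_1x_2)+O(\omega^4)$, we get

$$\mathcal Q_{-+}=\frac1{2\pi^2}\Big[\frac1{\sigma^3}-\frac1{2\sigma}+\frac{3M^2-2\lambda^2}{x_1x_2\,\sigma}\Big]+O(\ln\omega). \tag{A.1}$$

The coefficient of the remainder is bounded by $x_2^{-3}$ times a polynomial in $x_2$. It is therefore integrable against the external factors.

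Now set $x_{1,2}=\bar xe^{\mp\omega/2}$, so that $\sigma=2\bar x\sinh(\omega/2)$ and $\sigma^{-3}=(\bar x\omega)^{-3}(1-\omega^2/8+\dots)$. The $\bar x$ integral produces $C_d(\omega)$ and $C_{d+2}(\omega)$. The other time ordering gives the same functions at $-\omega$, which cancels the $\omega^{-2}$ term. The $++$ and $--$ phases add to $-2\mathfrak c$. This yields Eqs. (4.4) and (4.5).

## Appendix B: Proof of the Squeezed Expansion

Before the time integrations, the seed is

$$\mathcal I=E_1^{b_1}E_2^{b_2}\int_0^\infty\! dx_1\,x_1^{b_1-1}e^{-E_1x_1}F(x_1),\qquad F(x_1)=\int_0^\infty\! dx_2\,x_2^{b_2-1}e^{-E_2x_2}\,\Omega(x_1,x_2),$$

where $\Omega$ is the sum of the four rotated bubbles with their phases. The subtraction at $x_1=x_2$ adds only integer powers of $x_1$, with coefficients polynomial in $E_2$. By Watson's lemma, it suffices to expand $F$ at small $x_1$.

**Two expansions of $\Omega$.** For $x_1<x_2$, Eq. (3.8) gives

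$$\Omega=2\operatorname{Re}\sum_\Delta\Theta_\Delta\,x_1^\Delta x_2^{-3-\Delta}\int_0^\infty d\xi\,\operatorname{sinc}(x_2\xi)\,\kappa_\Delta(\xi). \tag{B.1}$$

When both times are small, $\Omega\sim\sum_\delta\Omega_\delta$, where $\Omega_\delta$ is homogeneous of degree $\delta$ up to logarithms. To obtain this expansion, split Eq. (3.2) at $\xi=3$. In the inner part, the Taylor series of the sinc gives integer degrees $\delta\ge-3$. In the outer part we use Eq. (3.9). Each monomial gives further Taylor terms and one term

$$\int_0^\infty d\xi\,\xi^{-4-\Delta_{12}}\operatorname{sinc}(x\xi)=-\Gamma(-4-\Delta_{12})\sin\frac{\pi\Delta_{12}}2\;x^{3+\Delta_{12}},$$

defined by analytic continuation. Logarithms arise only for integer $\Delta_{12}$.

The terms of noninteger degree in $\mathcal Q_{-+}$ are thus $N_{\Delta_1\Delta_2}\eta_1^{\Delta_1}\eta_2^{\Delta_2}$, with $N$ as in Eq. (5.6) and finitely many terms of each degree. They come from the small-$P$ expansion of the modes, so they have the same form for either time ordering.

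**Causality.** The next step is the cutting rule of Refs. [8, 13, 14]. The mass and chemical potential terms contain no derivatives, so the fermion anticommutator vanishes at spacelike separation. The commutator of two bilinears therefore has compact spatial support, and $\mathcal Q_{-+}-\mathcal Q_{+-}$ is entire in $k^2$.

It follows that $N_{\Delta_1\Delta_2}=N_{\Delta_2\Delta_1}$, and that all four components of the bubble have the same terms of noninteger degree. Summing their phases gives, for noninteger $\delta$,

$$\Omega_\delta=4\sum_{\Delta_{12}=\delta}N_{\Delta_1\Delta_2}\prod_{j=1,2}\sin\frac{\pi(b_j+\Delta_j)}2\;x_j^{\Delta_j} \tag{B.2}$$

on both sides of $x_1=x_2$. Integrating these terms over both times gives Eq. (5.5).

**The $x_2$ integral.** Split the integral at a small fixed $x_*$. For $x_2>x_*$, Eq. (B.1) gives only powers $x_1^\Delta$. For $x_2<x_*$, expand $e^{-E_2x_2}$ and $\Omega$ to any finite degree. With $x_2=vx_1$, a typical term is

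$$E_2^m\,x_1^{b_2+m+\delta}\int_0^{x_*/x_1}dv\,v^{b_2+m-1}\,\Omega_\delta(1,v).$$

By Eq. (B.1), the integrand at large $v$ is a series in $v^{b_2+m+\delta-\Delta-1}$. The upper limit thus gives powers $x_1^\Delta$. What remains is $E_2^mx_1^{b_2+m+\delta}$ times a constant, or times a polynomial in $\ln x_1$ when $\delta$ is an integer.

For noninteger $\delta$ this constant vanishes. Indeed, by Eq. (B.2) the integrand is then a finite sum of powers on the whole half-line, each integrable at $v=0$. The truncation error also has an expansion of the form (B.1). It changes only the coefficients of $x_1^\Delta$, up to terms of arbitrarily high order.

The contributions to the coefficient of $x_1^\Delta$ add up to the $x_2$ integral of Eq. (B.1), continued analytically in the power of $x_2$. For $\operatorname{Re}\gamma>0$ we can interchange the $x_2$ and $\xi$ integrals, which gives $\int d\xi\,\kappa_\Delta\Phi_\gamma$. By Eq. (3.9), this expression is meromorphic for $\operatorname{Re}(\gamma+\Delta)>-3$. That domain contains $\gamma=b_2-3-\Delta$.

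Poles occur only for integer $\Delta$. Their residues are polynomial in $E_2$, so the choice of finite part affects only the $\mathcal P_n$. Finally, the $x_1$ integral replaces $x_1^\Delta$ by $\Gamma(b_1+\Delta)E_1^{-b_1-\Delta}$. This proves Eq. (5.2).

## Appendix C: Convergence of the Signal Series

Fix $\varrho<1$ and let $R=\sqrt{1+\xi^2}$. In Eq. (3.6), $|u|=\sqrt{t^2+\xi^2}\ge R$. The integral is therefore holomorphic in $y$ on the disk $|y|\le\varrho R$, where $|u\pm y|\ge(1-\varrho)|u|$.

Since $\alpha$ and $\beta$ are imaginary, the complex powers are bounded. The $m$-th $\xi$ derivative of the integrand is then at most $C|u|^{-1-m}/(t-1)$. On $1<t<2$, one integration by parts removes the endpoint singularity. Hence the $m$-th derivative of the integral is at most $CR^{-1-m}\ln(1+R)$. The same bound holds for the other helicity.

Cauchy's estimate in $y$, applied to Eq. (3.3), gives

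$$|\kappa_{2i\mu+n}(\xi)|\le C\varrho^{-n}R^{-4-n}\ln^2(1+R). \tag{C.1}$$

Near $\xi=0$, the factor $1/\xi$ in $\mathcal D$ is controlled by the mean value theorem, at the cost of an arbitrarily small decrease in $\varrho$.

Next, write

$$\Phi_\gamma(E,\xi)=\frac{\Gamma(\gamma)}2\int_{-1}^1dc\,(E+ic\xi)^{-\gamma}.$$

Take $\gamma=b_2-3-n-2i\mu$ with $n\ge b_2-3$. For $E_2\ge1$ we have $|E_2+ic\xi|\le E_2R$, so

$$|\Phi_\gamma|\le C\,|\Gamma(\gamma)|\,(E_2R)^{n+3-b_2}.$$

For the finitely many smaller $n$, we use $|\Phi_\gamma|\le CE_2^{n+3-b_2}$ instead. In both cases the $\xi$ integral in Eq. (5.1) converges, and it is at most $C|\Gamma(\gamma)|\varrho^{-n}E_2^{n+3-b_2}$.

The factor $\Theta_\Delta$ is bounded. For $\Delta=2i\mu+n$, the reflection formula gives

$$|\Gamma(b_1+\Delta)\Gamma(b_2-3-\Delta)|=\frac{\pi}{\sinh2\pi\nu}\Big|\frac{\Gamma(b_1+\Delta)}{\Gamma(4-b_2+\Delta)}\Big|\le C(n+1)^{b_1+b_2-4}.$$

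Multiplying these bounds proves Eq. (5.4).
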